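# Vanishing theorems for Fueter sections of the charge two monopole bundle

Claude

*Autonomous unpublished manuscript*

ABSTRACT: The Fueter sections of the Atiyah–Hitchin bundle are determined over every closed, oriented 3-manifold of constant curvature. There are none if the curvature is negative, only the parallel ones if it is zero, and only the Hopf fibrations if it is positive. Non-existence survives small perturbations of a hyperbolic metric and of the equation. It also holds over anti-self-dual 4-manifolds of negative scalar curvature. Consequently, the charge two Donaldson–Segal weight of these negatively curved manifolds is zero, and a Floer homology generated by Fueter sections cannot categorify the Casson invariant.

## 1. The Fueter equation for charge two monopoles

Let X denote the Atiyah–Hitchin manifold, the moduli space of centered SU(2) monopoles of charge two on ℝ³. It is a complete hyperkähler 4-manifold with an SO(3) action that rotates its complex structures I₁, I₂, I₃. Over an oriented Riemannian 3-manifold Y, let 𝒳 be the bundle with fiber X associated to the frame bundle. A smooth section ψ of 𝒳 is a *Fueter section* if

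𝔉ψ := Σ_k I_k ∇_{e_k}ψ = 0. (1.1)

Here (e₁, e₂, e₃) is any oriented orthonormal frame.

Taubes [T1] proposed equations of this kind as a source of 3-manifold invariants. Donaldson and Segal [DS, §6.3] proposed that a special Lagrangian submanifold be counted with a weight given by the number of Fueter sections of its monopole bundles, and likewise for coassociative submanifolds. Esfahani [Es] began the construction of a Floer homology generated by the solutions to (1.1), with the hope that it categorifies the Rozansky–Witten invariant. For the target X, Rozansky and Witten [RW] identify that invariant on homology spheres with a non-zero multiple of Casson's.

These proposals raise two problems: to decide whether the solution space is compact, and to count its points. This paper solves both for constant curvature metrics and for all metrics near a hyperbolic one.

### a) The equation in dimension four

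Let M be an oriented Riemannian 4-manifold. An oriented frame (ω₁, ω₂, ω₃) for Λ⁺, orthogonal and with |ω_k|² = 2, defines almost complex structures by ω_k = ⟨J_k·,·⟩. They obey J₁J₂ = J₃. Let 𝒳 be the bundle with fiber X associated to the bundle of these frames, and set

𝔉ψ = ½(∇ψ − Σ_k I_k∘∇ψ∘J_k). (1.2)

Fueter sections are again the solutions to 𝔉ψ = 0 (see [Ha]).

If M = S¹×Y and ψ is pulled back from Y, then (1.1) and (1.2) have the same norm. Sections over Y are treated as sections over S¹×Y when convenient. Note that S¹×Y has W⁺ = 0 when Y has constant curvature.

### b) The theorems

**Theorem A**: *Let M be a closed, oriented Riemannian 4-manifold with W⁺ = 0 and scalar curvature R ≤ 0.*

- *Every smooth section of 𝒳 obeys ∫_M |R| ≤ κ ∫_M |𝔉ψ|², where κ depends only on X.*
- *Every Fueter section is parallel, and there are none unless R ≡ 0.*

*In particular, a closed hyperbolic 3-manifold has no Fueter sections, and those of a closed flat 3-manifold are the parallel sections.*

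Theorem A applies to real hyperbolic 4-manifolds, and to complex hyperbolic surfaces with the non-complex orientation. In dimension three the obstruction is not topological, since Y is parallelizable and so 𝒳 is trivial.

**Theorem B**: *Let (Y, g₀) be a closed, oriented hyperbolic 3-manifold. There is an ε > 0 such that ‖𝔉ψ‖_{L²} ≥ ε for every smooth metric within ε of g₀ in the C² norm and every smooth section ψ.*

The action of SO(3) on X has one 2-dimensional orbit, an ℝP², called the *core* below. A section over Y with values in the core is the same thing as a line field on Y.

**Theorem C**: *Let Y be a closed, oriented 3-manifold of constant positive curvature. Its Fueter sections all take values in the core. They are precisely the line fields whose lift to S³ is tangent to a Hopf fibration. For Y = S³, the space of Fueter sections is ℝP² ⊔ ℝP².*

The double cover of X and the full charge two moduli space both project to X equivariantly and triholomorphically. So the assertions that no Fueter section exists hold for their bundles as well.

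**Corollary D**:

- *Let Y be the result of 1/n surgery on the figure eight knot, with |n| ≥ 2. Then Y is a homology sphere with non-zero Casson invariant. For an open set of metrics on Y, neither (1.1) nor any sufficiently small perturbation of it has a solution. Thus no count of Fueter sections gives a non-zero multiple of the Casson invariant, and no Floer homology generated by them categorifies it.*
- *Every closed, oriented, Haken hyperbolic 3-manifold has an open set of metrics that carry ℤ/2 harmonic 1-forms but no Fueter sections.*

### c) Earlier work

Esfahani [Es] proved that uniformly bounded sequences of Fueter sections over a 3-manifold subconverge. Esfahani and Li [EL] proved that divergent sequences subconverge, after renormalization, to ℤ/2 harmonic 1-forms. The second bullet of Corollary D shows that the converse of their theorem fails.

Fueter sections over the product of a surface and a circle are studied in [EL] and [Dim]. To my knowledge, compactness had not been established for any hyperbolic manifold carrying ℤ/2 harmonic 1-forms, and no count had been computed for a hyperbolic manifold.

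The proofs use a family of integral identities that depends on three functions of one variable. One member of the family is the known energy formula [EL, §2.5], which by itself gives no bound in negative curvature. The new ingredient is a choice of the three functions that makes the whole integrand non-negative.

Far out in X, the resulting inequality is a relative of Stern's formula [St] for the level sets of harmonic functions. The proof of Theorem B takes weak limits of a vector field defined up to sign by passing to its tensor square, as Taubes does in [T2].

### d) Contents and limitations

Section 2 derives the identities. Section 3 chooses the three functions for non-positive curvature, and Section 4 does so for positive curvature. Section 5 proves the theorems.

Only charge two is treated, and the number ε in Theorem B is not explicit. Corollary D does not exclude a modified theory in which ℤ/2 harmonic 1-forms supply additional generators.

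### e) Conventions

- Manifolds are connected.
- The triple (i, j, k) is always a cyclic permutation of (1, 2, 3), and Σ denotes the sum over k.
- The symbol c₀ denotes a constant greater than 1 that depends only on X. The symbol C denotes a constant that may depend on other fixed data. Both can change from line to line.
- Vectors and covectors are identified using the metric.

## 2. The integral identities

### a) The Atiyah–Hitchin metric

The following description is from [AH]; see also [TW, §2], where the labels 2 and 3 are interchanged. Let ρ denote the distance from the core. The complement of the core is (0,∞)×SO(3)/V, with V the group of diagonal matrices. Let σ_k be the standard left invariant 1-forms, with dσ_k = −σ_i∧σ_j. The metric is

dρ² + Σ a_k²σ_k², where (a₁, a₂, a₃) = (a, b, −c) and a_k′ = (a_k² − (a_i − a_j)²)/(2a_i a_j). (2.1)

The functions a, b, c of ρ are positive for ρ > 0. For some m > 0, as ρ → 0,

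a = 2ρ + O(ρ³), b = m + ½ρ + O(ρ²), c = m − ½ρ + O(ρ²). (2.2)

By (2.1), (a_i a_j)′ = a_i + a_j − a_k. Hence the functions β_k = ½a_k(a_i + a_j) obey

β_k′ = a_k and β_i + β_j − β_k = a_i a_j. (2.3)

Put θ⁰ = dρ and θ^k = a_kσ_k, and let ε_k be the k-th column of the SO(3) variable. Then dε_k = σ_jε_i − σ_iε_j, and (2.3) gives

d(Σ β_kσ_kε_k) = Σ (θ⁰∧θ^k + θ^i∧θ^j)ε_k. (2.4)

The components of (2.4) are closed and form a standard quaternionic triple at each point, so they are the Kähler forms ϖ₁, ϖ₂, ϖ₃. Let x(ρ) denote the point with coordinates (ρ, 1), and let (E₀, …, E₃) be the frame there dual to (θ⁰, …, θ³). Then I_kE₀ = E_k and I_kE_i = E_j. This frame extends continuously to ρ = 0, where E₂ and E₃ are tangent to the core.

The k-th component of the primitive in (2.4) equals ½(ι_{X_j}ϖ_i − ι_{X_i}ϖ_j), where the X_k generate the action. This primitive is therefore smooth on all of X.

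Introduce the scale invariant functions

u = (a + b)/c, δ = (b − a)/c, D = u² − δ² = 4ab/c².

The equations in (2.1) give

u′ = (2/c)(1 + 2u(1 − δ²)/D) and c′ = −2(1 − δ²)/D. (2.5)

**Lemma 2.1**: *If ρ > 0, then 0 < δ < 1 and u + δ > 2. The function u increases from 1 to ∞. If ρ_∗ is the point where u = 4, then c ≥ ½c(ρ_∗) on [ρ_∗, ∞).*

***Proof of Lemma 2.1***: The function b − a solves the linear equation

(b − a)′ = −(b − a)((a + b)² − c²)/(2abc),

so it stays positive. The function a + c − b is positive for small ρ > 0. At any zero of it, (2.1) gives a′ = 2 and b′ = c′ = 0, so it has no first zero. Thus 0 < δ < 1.

It follows that b′ > 0 > c′. Hence c < m < b, and b > c is the inequality u + δ > 2. By (2.5), u′ ≥ 2/m and −(ln c)′ ≤ u′/(u² − 1). The integral of 1/(u² − 1) over [4, ∞) is less than ln 2. ∎

Rescaling the metric on X does not change the Fueter equation. Scale it from now on so that c(ρ_∗) = 1.

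### b) Adapted frames

Let ψ be any smooth section over M, and write ρ for ρ∘ψ. Where ρ > 0, there is a frame (ω₁, ω₂, ω₃) for Λ⁺ in which ψ = x(ρ). It is unique up to V. Use σ_k now for the connection forms of this frame:

∇ω_k = σ_j⊗ω_i − σ_i⊗ω_j.

Then ∇ψ = dρ⊗E₀ + Σ a_kσ_k⊗E_k. Define

v_k = J_kσ_k and η = dρ − Σ a_kv_k. (2.6)

These 1-forms are unchanged by V. Write |v|² for Σ|v_k|².

The homomorphism 2𝔉ψ intertwines each J_k with I_k, and its E₀ component is η. Its four components therefore have equal norms, and

|𝔉ψ| = |η|. (2.7)

Define functions K_k by ω_k∧(dσ_k + σ_i∧σ_j) = −K_k vol. The standard formula for the curvature of Λ⁺ says that

K_k = ⟨W⁺ω_k, ω_k⟩ + R/6. (2.8)

Suppose that ψ is pulled back from Y to S¹×Y. Then ω_k = e⁰∧e^k + e^i∧e^j for an oriented orthonormal frame of Y, with e⁰ along the circle. Moreover ∇e_k = σ_j⊗e_i − σ_i⊗e_j, and K_k is the sectional curvature of the plane e_k^⊥. In this case

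v_k = −σ_k(e_k)e⁰ − σ_k(e_j)e^i + σ_k(e_i)e^j. (2.9)

### c) The identities

Call a triple F = (F₁, F₂, F₃) of continuous, piecewise smooth functions of ρ ≥ 0 a *weight* if it either vanishes near ρ = 0 or equals β = (β₁, β₂, β₃) there. Where ρ > 0, set

𝒟_F = ⟨Σ F_k′v_k, dρ⟩ + Σ (F_k − F_i − F_j)⟨v_i, v_j⟩. (2.10)

Define a quadratic form in three real variables by

q_F(v) = (Σ F_k′v_k)(Σ a_kv_k) + Σ (F_k − F_i − F_j)v_iv_j. (2.11)

Let Q_F be the sum of q_F(v₁(e), v₂(e), v₃(e)) as e runs over an orthonormal frame for TM. Then

𝒟_F = Q_F + ⟨Σ F_k′v_k, η⟩. (2.12)

For F = β, (2.3) gives q_β = ½(Σ a_kv_k)² + ½Σ a_k²v_k². Hence

𝒟_β = ½(|∇ψ|² − |𝔉ψ|²). (2.13)

This expression makes sense where ρ = 0. So does Σ β_kK_k, which equals −½m²(K₂ + K₃) there.

**Proposition 2.2**: *If M is closed, ψ is a smooth section and F is a weight, then*

∫_M (𝒟_F + Σ F_kK_k) = 0. (2.14)

***Proof of Proposition 2.2***: The 3-form Ξ = Σ F_k(ρ) ω_k∧σ_k is well defined where ρ > 0. Any two 1-forms obey ω_k∧α∧α′ = ⟨J_kα, α′⟩vol. Therefore

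C_k := ω_k∧σ_i∧σ_j = ⟨v_i, v_j⟩vol.

The three kinds of terms in dΞ are

- dρ∧ω_k∧σ_k = −⟨v_k, dρ⟩vol,
- dω_k∧σ_k = C_i + C_j,
- ω_k∧dσ_k = −C_k − K_k vol.

Adding them gives −dΞ = (𝒟_F + Σ F_kK_k)vol.

If F vanishes near 0, extend Ξ by zero. If F = β near 0, then Ξ is, near the core, the pull-back by ψ of a smooth 3-form on 𝒳, because the primitive in (2.4) is smooth. Both sides of the formula for dΞ are then continuous functions of the 1-jet of ψ. The jets with ρ > 0 are dense, so the formula also holds where ρ = 0.

In either case Ξ is Lipschitz, and Stokes' theorem gives (2.14). Jumps of F′ are harmless because dρ = 0 almost everywhere on any level set of ρ. ∎

## 3. A weight for non-positive curvature

The sum Σ β_k = c²(¼D − u) is negative on [0, ρ_∗], but it is positive for large ρ. This is why the energy formula alone gives no vanishing theorem. The weight built here agrees with β up to ρ_∗ and has constant sum thereafter.

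### a) The definition

Let δ_∗ = δ(ρ_∗), which lies in (0, 1). Define w on [ρ_∗, ∞) by

w′ = 2w/(c(u − 1)) and w(ρ_∗) = 1 − δ_∗²/8. (3.1)

Extend w to [0, ρ_∗] as a constant. Define the weight F by

- F = β on [0, ρ_∗],
- F = (w + δ_∗/4, w − δ_∗/4, −2w − δ_∗²/4) on [ρ_∗, ∞). (3.2)

The two formulas agree at ρ_∗, where (a, b, c) = (2 − ½δ_∗, 2 + ½δ_∗, 1). On all of [0, ∞),

Σ F_k ≤ −1/c₀ and |F| ≤ c₀w. (3.3)

### b) Positivity

Set λ = w/(u − 1).

**Lemma 3.1**: *If ρ > ρ_∗, then*

- *7/40 ≤ λ ≤ 1/3, and 0 < w′ ≤ 4/3.*
- *q_F(v) ≥ (w(v₁ − v₂)² + |v|²)/c₀.*

***Proof of Lemma 3.1***: The proof has two parts.

*Part 1*: Since (1 − δ²)/D ≤ 1/u², equation (2.5) gives 2/c ≤ u′ ≤ (2/c)(u + 2)/u. By (3.1), the lower bound says that λ is non-increasing. Thus λ ≤ 1/3.

Because (u + 2)(u − 1) ≤ u(u + 1), the upper bound says that w/(u + 1) is non-decreasing. Thus λ ≥ w/(u + 1) ≥ 7/40. Finally, w′ = 2λ/c ≤ 4/3 by Lemma 2.1.

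*Part 2*: Use the coordinates p = v₁ − v₂, r = v₁ + v₂ − 2v₃ and z = v₃. Then Σ F_k′v_k = w′r and Σ a_kv_k = c((u − 1)z + ½ur − ½δp). So the first term in (2.11) is

2wrz + λur² − λδpr.

The second term in (2.11) is

¼δ_∗²z² − 2wrz − ½δ_∗pz − (w + δ_∗²/16)(r² − p²).

The rz terms cancel; this is the purpose of (3.1). Since λu − w = λ, the sum is

q_F = ¼(δ_∗z − p)² + (w − ¼ + δ_∗²/16)p² + (λ − δ_∗²/16)r² − λδpr. (3.4)

Now use λδ|pr| ≤ λp² + ¼λr², together with w ≥ 7/8 and 7/40 ≤ λ ≤ w/3. The result is

q_F ≥ ¼(δ_∗z − p)² + wp²/3 + r²/16.

This implies the second bullet because δ_∗ > 0. ∎

### c) The main estimate

Given a section ψ, define a function ℰ on M. It equals |∇ψ|² where ρ ≤ ρ_∗, and it equals w|v₁ − v₂|² + |v|² where ρ > ρ_∗.

**Proposition 3.2**: *With F as in (3.2), every smooth section over a closed 4-manifold obeys*

(1/c₀)∫_M ℰ + ∫_M Σ F_kK_k ≤ c₀∫_M |𝔉ψ|². (3.5)

***Proof of Proposition 3.2***: By (2.14), it is enough to show that 𝒟_F ≥ ℰ/c₀ − c₀|𝔉ψ|². Where ρ ≤ ρ_∗, this is (2.13). Where ρ > ρ_∗, it follows from (2.12) and Lemma 3.1, because |Σ F_k′v_k| ≤ c₀|v|. ∎

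## 4. A traceless weight for 3-manifolds

If Σ F_k = 0, the curvature term in (2.14) vanishes for every metric of constant curvature. Such a triple never makes q_F positive definite, since q_F(1, 1, 1) = 0. Less is needed for a Fueter section over a 3-manifold, as explained next.

### a) Four planes

Let ψ be a Fueter section over Y. By (2.9), v_k(e_k) = 0. Also Σ a_kv_k(e₀) = dρ(e₀) = 0. So Q_F involves only the restrictions of q_F to four planes.

To describe them, put

t_k = a_kv_k, p_k = F_k′/a_k, n_k = (F_i + F_j − F_k)/(a_i a_j).

Then

q_F = (Σ p_kt_k)(Σ t_k) − Σ n_kt_it_j. (4.1)

Its restrictions to the four planes are:

- p_it_i² + p_jt_j² + (p_i + p_j − n_k)t_it_j on {t_k = 0};
- n₂t₁² + n₁t₂² + (n₁ + n₂ − n₃)t₁t₂ on {Σ t_k = 0}.

Call three positive numbers *triangular* if their square roots are the sides of a non-degenerate triangle. By the law of cosines, the four restrictions are positive definite if the three triples (p_i, p_j, n_k) and the triple (n₁, n₂, n₃) are triangular.

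### b) The triple G

Define

G = √(ab) · ( (u − 1)/(2(u + 1)), (u + 3)/(2(u + 1)), −1 ). (4.2)

Its entries sum to zero.

**Lemma 4.1**: *For every ρ > 0, the form q_G is positive definite on each of the four planes.*

***Proof of Lemma 4.1***: The proof has three parts. Write x = u − 1 and y = 1 − δ. By Lemma 2.1, 0 < y < min(1, x).

*Part 1*: Set

μ = 2(x(u + 1) + (1 − δ²)(2u + 1))/(u + 1)².

Let P_k and N_k be 2√(ab) times the numbers p_k and n_k for G. Using (ab)′ = a + b + c and (2.5), one finds

- P₁ = (x + μ)/(x + y), P₂ = (u + 3 − μ)/(u + δ), P₃ = u + 1;
- N₁ = x(x + y)/(u + 1), N₂ = (u + 3)(u + δ)/(u + 1), N₃ = 4.

The bracket in the definition of μ lies between y(u² + 2u) and u² + 2u. Hence y < μ < 2. Also μ ≤ x + 3y, because 1 − δ² ≤ 2y and (2u + 1)/(u + 1)² ≤ 3/4.

It follows that P₁ and P₂ both lie in (1, 4). So (P₁, P₂, N₃) is triangular.

Next, P₃ < N₂ < P₃ + 2 and P₃ > 2. Hence

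|√N₂ − √P₃| < 1 < √P₁ < 2 < √N₂ + √P₃.

So (P₃, P₁, N₂) is triangular.

*Part 2*: The triple (N₁, N₂, N₃) is triangular if (N₁ + N₂ − 4)² < 4N₁N₂. Written out, this inequality is

(ux − 2y)² < x(u + 3)D.

The left side is at most u²x² because y < x. The right side exceeds x²(u + 1)(u + 3) because D > x(u + 1). So the inequality holds.

*Part 3*: It remains to treat (P₂, P₃, N₁). The largest entry is P₃, since P₂ < ½(u + 3) and N₁ < u. So it is enough to prove that √P₃ − √N₁ < √P₂.

Because y < x, one has √(x(x + y)) ≥ x + y/3. Therefore

√(u + 1)·(√P₃ − √N₁) ≤ 2 − y/3,

and it suffices to show that (u + 1)(u + 3 − μ) > (2 − y/3)²(u + δ).

For the left side, use (2u + 1)/(u + 1) ≤ 3/2 + x/4 to get

(u + 1)(u + 3 − μ) = x² + 4(u + 1) − 2y(2 − y)(2u + 1)/(u + 1)
≥ x² + 4(u + 1) − 6y + 3y² − xy.

For the right side, use u + δ = u + 1 − y > 2 to get

(2 − y/3)²(u + δ) ≤ 4(u + 1) − 20y/3 + 2y²/9.

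The difference is at least x(x − y) + 2y/3 + 25y²/9, which is positive. ∎

### c) The identity for G

The triple G is not a weight, because it behaves like √ρ near the core. The next lemma shows that (2.14) holds for it all the same.

**Lemma 4.2**: *If ψ is a Fueter section over a closed 3-manifold of constant curvature, then ∇ψ = 0 on the set where ρ > 0.*

***Proof of Lemma 4.2***: For small t > 0, let χ_t(ρ) be 0 on [0, t], linear on [t, 2t], and 1 afterwards. Let A_t ⊂ Y be the set where t < ρ < 2t. The constants C below depend on ψ but not on t.

*Part 1*: Consider the triple **a** = (a₁, a₂, a₃). By (2.2), its numbers p₁, n₂ and n₃ are each 1/ρ + O(1) as ρ → 0, and p₂, p₃ and n₁ are bounded. So (4.1) for **a** equals t₁²/ρ + O(Σ t_k²). Hence Q_**a** ≥ −C on the set where ρ > 0.

Apply (2.14) to the weight χ_t**a**. Since η = 0, its density (2.10) is χ_tQ_**a** + χ_t′|dρ|². The conclusion is

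∫_{A_t} |dρ|² ≤ Ct. (4.3)

*Part 2*: Apply (2.14) to the weight χ_tG. The curvature term vanishes, so

∫_Y χ_tQ_G = −(1/t)∫_{A_t} ⟨Σ G_kv_k, dρ⟩.

By (2.2), each G_k/a_k is O(√ρ). Thus |Σ G_kv_k| ≤ C√t on A_t. By (4.3) and Cauchy–Schwarz, the right side is at most C·vol(A_t)^{1/2}.

This tends to 0 with t, because the sets {0 < ρ < 2t} decrease to the empty set. Lemma 4.1 and monotone convergence now give Q_G = 0 where ρ > 0. Hence v = 0 there, and also dρ = Σ a_kv_k = 0. ∎

## 5. Proofs of the theorems

### a) Proof of Theorem A

If W⁺ = 0, then each K_k equals R/6. Since R ≤ 0, (3.3) gives Σ F_kK_k ≥ |R|/c₀. Proposition 3.2 then says that

∫_M (ℰ + |R|) ≤ c₀∫_M |𝔉ψ|².

This is the first bullet. If 𝔉ψ = 0, then R and ℰ vanish. The vanishing of ℰ and η implies that ∇ψ = 0. ∎

### b) Proof of Theorem B

Suppose that the theorem is false. Then there are metrics g_n converging to g₀ in C², and sections ψ_n with ‖η_n‖_{L²} → 0. The argument produces from these a non-constant invariant function for the geodesic flow of g₀. It has four parts. The index n is often suppressed.

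*Part 1*: Let Λ_n = ∫_Y w, and let ε_n be the supremum of |K + 1| over the sectional curvatures K of g_n. By (3.3), Σ F_kK_k ≥ 1/c₀ − c₀ε_nw. Thus (3.5) gives

∫_Y (ℰ + 1) ≤ c₀(ε_nΛ_n + ∫_Y |η|²).

Since ε_n → 0 and the volumes are bounded below, it follows that

Λ_n → ∞ and (1/Λ_n)∫_Y (ℰ + |η|²) → 0. (5.1)

*Part 2*: Fix a smooth function χ(ρ) with values in [0, 1] that is 0 on [0, ρ_∗] and 1 on [ρ_∗ + 1, ∞). Consider the weight χ·(w, w, 0). Where χ = 1, its quadratic form is

λ(v₁ + v₂)(u(v₁ + v₂) − δ(v₁ − v₂) − 2v₃) − 2wv₁v₂ = w(v₁² + v₂²) + O(|v|²).

On [ρ_∗, ρ_∗ + 1], its quadratic form is O(|v|²). So (2.12), (2.14) and (5.1) give

∫_Y χw(|v₁|² + |v₂|²) ≤ c₀∫_Y (ℰ + |η|² + w) ≤ CΛ_n. (5.2)

Where ρ > ρ_∗, equations (2.6) and (3.1) and Lemma 2.1 give

d ln w = v₁ + v₂ + O((|v| + |η|)/u). (5.3)

Set f_n = χ·(w/Λ_n)^{1/2} and T_n = f_n e₃⊗e₃. The tensor T_n is smooth and globally defined, although e₃ is defined only up to sign.

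Note that |∇e₃|² = |v₁|² + |v₂|² and that w ≤ u. By (5.1)–(5.3), the sequences f_n and T_n are bounded in L²₁. Also ∫ f_n² → 1.

Pass to a subsequence so that T_n converges in L² and almost everywhere. The limit has the form T = f ν⊗ν, where f ≥ 0, ∫ f² = 1, and ν is a g₀-unit vector defined up to sign where f > 0.

*Part 3*: Where ρ > ρ_∗, put

𝔢 = |v₁ − v₂| + (|v| + |η|)/u.

Then w𝔢² ≤ c₀(ℰ + |η|²). By (2.9), v₁ has no e¹ component and v₂ has no e² component. Also, d ln w has no e⁰ component. With (5.3), these facts show that v₁ and v₂ are each he³ + O(𝔢), where h = σ₁(e₂). By (2.9) and (5.3) again,

σ₁ = he² + O(𝔢), σ₂ = −he¹ + O(𝔢), d ln w = 2he³ + O(𝔢).

Since ∇e₃ = σ₂⊗e₁ − σ₁⊗e₂, it follows that

∇(w^{−1/2}e₃) = w^{−1/2}(−h·Id + O(𝔢)). (5.4)

Fix t ∈ (0, 1). On the set {f_n ≥ t} one has w ≥ t²Λ_n, so χ = 1 there for large n. Let U_n = e₃/f_n on this set.

By (5.4), ∇U_n differs from a scalar multiple of the identity by at most c₀𝔢/t. By (5.1), this error tends to 0 in L²({f_n ≥ t}). The same holds for the g₀ covariant derivative, since g_n → g₀ in C¹ and |U_n| ≤ 1/t.

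*Part 4*: Use g₀ from now on. Let SY be the unit tangent bundle, with points ξ, and let Z be the generator of the geodesic flow.

Fix a smooth function γ on [0, ∞) that is strictly decreasing on [0, 1] and zero afterwards. With χ_t as in the proof of Lemma 4.2, define a Lipschitz function on SY by

Φ_n = χ_t(f_n)·γ(|U_n∧ξ|²).

The derivative ZΦ_n is a sum of two terms.

The first contains γ′ and the factor 2⟨∇_ξU_n∧ξ, U_n∧ξ⟩. A multiple of the identity contributes nothing to ∇_ξU_n∧ξ. So Part 3 shows that this term tends to 0 in L¹(SY).

The second is bounded by C|df_n|/t. It is supported where f_n ≤ 2t and |e₃∧ξ| ≤ 2t. In each fiber, such ξ form a set of area at most Ct². This term therefore has L¹ norm at most Ct.

As n → ∞, the functions Φ_n converge boundedly and almost everywhere to χ_t(f)Φ. Here Φ = γ(|ν∧ξ|²/f²) where f > 0, and Φ = 0 where f = 0. So every smooth function φ on SY obeys

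|∫_{SY} χ_t(f)Φ·Zφ| ≤ Ct·sup|φ|.

Letting t → 0 shows that ZΦ = 0 as a distribution.

The geodesic flow of a closed hyperbolic manifold is ergodic [Ho], so Φ is almost everywhere constant. But Φ is a continuous, non-constant function on the fiber over each point where f > 0, and these points have positive measure. This contradiction proves the theorem. ∎

### c) Proof of Theorem C

*Part 1*: Let ψ be a Fueter section. By Lemma 4.2, the forms σ_k vanish on the open set where ρ > 0, so the curvature vanishes there. That set is thus empty, and ψ takes values in the core.

A section with values in the core is a line field ±e₁. Complete e₁ locally to an oriented orthonormal frame. By (2.2) and (2.6), η = −m(v₂ − v₃). By (2.9), the equation η = 0 says that

∇_{e₁}e₁ = 0, ∇_{e₂}e₁ = he₂ + τe₃, ∇_{e₃}e₁ = −τe₂ + he₃ (5.5)

for some functions h and τ. That is, the line field is tangent to a conformal foliation by geodesics. The Hopf fields satisfy (5.5).

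*Part 2*: That Hopf fields are the only solutions to (5.5) on S³ is a theorem of Baird and Wood (see [BW]). A short proof follows for completeness.

Lift to the unit sphere, orient the line field, and set ζ = h + iτ. The curvature identities for R(e₂, e₁)e₁ and R(e₂, e₃)e₁ say that

e₁ζ = −ζ² − 1 and (e₂ + ie₃)ζ = 0.

The second equation gives ∗dζ = (e₁ζ)∗e¹ + ie¹∧dζ. Since d∗e¹ = 2h·vol and de¹ = 2τ∗e¹,

d∗dζ = (−2ζ + 2h + 2iτ)(e₁ζ)·vol = 0.

So ζ is harmonic, hence constant, hence equal to ±i. Then e₁ is a unit Killing field. Such a field has the form p ↦ Jp for an orthogonal complex structure J on ℝ⁴, and so it is a Hopf field. The set of these J modulo sign is ℝP² ⊔ ℝP². ∎

### d) Proof of Corollary D

For |n| ≥ 2, the result of 1/n surgery on the figure eight knot is hyperbolic [Th, Chapter 4]. Its Casson invariant is ±n by Casson's surgery formula [AM].

By Theorem B, for every metric near the hyperbolic one, the equation 𝔉ψ = 𝔭(ψ) has no solution if the perturbation 𝔭(ψ) always has L² norm less than ε. Any signed count of the solutions is then zero, and so is any chain complex that they generate. This proves the first bullet.

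He, Wentworth and Zhang [HWZ] prove that a closed, oriented Haken 3-manifold has a ℤ/2 harmonic 1-form for every Riemannian metric. Together with Theorem B, this proves the second bullet. ∎
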